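\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp conditions for continuous phase transitions]{Sharp conditions for continuous phase transitions in nonlinear aggregation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

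\begin{document}

\begin{abstract}
We study the order of the phase transition for aggregation equations on the torus with porous medium diffusion of exponent $1<m<\infty$. We first show, in every dimension, that a set of dominant Fourier modes is compatible with a continuous transition if and only if it is sum-free and $m\notin[2,3]$. We then find the sharp threshold on the second harmonic: under conditions on the remaining modes, the transition is continuous if and only if the ratio of the second harmonic of the potential to the dominant one is at most $1/(3-m)$. For $m<2$ this follows from an extension of the Lebedev--Milin inequality to power entropies, which determines the order of the transition for every $m>1$ in the Keller--Segel, transformer and Doi--Onsager models on the circle. Finally, for potentials with a single attractive mode, we show that the second harmonic alone decides the order when $m=4$, and that it does not when $m>5$.
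\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the aggregation-diffusion equation
\begin{equation}\label{eq:pde}
\partial_t\rho=\beta^{-1}\Delta\rho^m+\nabla\cdot(\rho\nabla W\star\rho)
\end{equation}
for a probability density $\rho$ on the $d$-dimensional torus $\Omega$ of side $L$. Here $1<m<\infty$, $\beta>0$, and $W$ is an even interaction potential. Equation \eqref{eq:pde} is the Wasserstein gradient flow of
\begin{equation}\label{eq:energy}
\cF^m_\beta(\rho)=\frac{\beta^{-1}}{m-1}\Big(\int_\Omega\rho^m\dd x-1\Big)+\frac12\iint_{\Omega\times\Omega}W(x-y)\rho(x)\rho(y)\dd x\dd y .
\end{equation}
For small $\beta$ the only minimiser is the flat state $\rho_\infty=L^{-d}$. If $W$ has a negative Fourier coefficient at a nonzero frequency, other minimisers take over at a value $\beta_c$. Either they grow out of $\rho_\infty$, and then $\beta_c$ is the explicit point $\beta_\sharp$ of linear instability, or they appear with a jump. One speaks of a continuous or a discontinuous transition. A single competitor suffices to prove discontinuity, while continuity amounts to a sharp inequality over all densities.

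For linear diffusion, $m=1$, the problem was studied by Chayes and Panferov \cite{CP} and by Carrillo, Gvalani, Pavliotis and Schlichting \cite{CGPS}. The role of the ratio $\hat W(2)/\hat W(1)=1/2$ in the local bifurcation on the circle appears in \cite{BBR}. Mun and Rosenzweig \cite{MR} recently used the Lebedev--Milin inequality to prove continuity when $\hat W(1)<0$ and $\hat W(j)/\hat W(1)\le 1/j$ for all $j\geq1$. This settled the order of the transition for several models with linear diffusion.

Much less is known for $m>1$. Pakdaman and Pellegrin \cite{PP} analysed the cosine potential on the circle, and its analogue on spheres is treated in \cite{FPV}. A weakly nonlinear analysis of a related adhesion model, in terms of the second harmonic, can be found in \cite{MM}. The general theory is due to Carrillo and Gvalani \cite[Section~5]{CG}. They showed that the transition is discontinuous if $m\in[2,3]$ or if the dominant modes of $W$ resonate. They proved continuity for the one exponent $m=4$, for potentials with one negative mode $k^\sharp$, up to reflections of the coordinates, whose second and third harmonics are both sufficiently positive. To our knowledge, this is the only criterion available for the continuity of the transition with several modes and $m>1$.

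Our aim is to treat every exponent and to replace ``sufficiently positive'' by the exact threshold. Let $a(k)$ be the Fourier coefficient $\hat W(k)$ divided by the most negative one, and let $K=\{k:a(k)=1\}$ be the set of dominant modes. After fixing notation in Section~\ref{sec:prelim}, we derive necessary conditions for continuity in Section~\ref{sec:disc}. The rest of the paper proves converses to them. The results are as follows.
\begin{enumerate}
\item In any dimension, a finite symmetric set $K$ is the dominant set of a potential with a continuous transition if and only if $m\notin[2,3]$ and $K$ is sum-free (Theorem~\ref{thm:general} and Corollary~\ref{cor:general}). Thus the two obstructions of \cite{CG} are the only ones that depend on $m$ and $K$ alone.
\item For $1<m<2$, Theorem~\ref{thm:LM} extends the Lebedev--Milin inequality to the entropy in \eqref{eq:energy}, in all dimensions. Under explicit bounds on the other modes, the transition is continuous if and only if $a(2k)\le1/(3-m)$ for $k\in K$ (Theorem~\ref{thm:sub}). This is the counterpart of the theorem of \cite{MR} for nonlinear diffusion. For attractive potentials on the circle with $K=\{\pm1\}$ and $1/a(j)$ convex, the transition is continuous exactly when $3-1/a(2)\le m<2$ (Corollary~\ref{cor:models}).
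\item For $m>3$ and a single attractive pair $\pm k$, the same condition $a(2k)\le 1/(3-m)$ is necessary and sufficient, provided finitely many higher harmonics are repulsive enough. For $m=4$ this proviso is not needed: the transition is continuous if and only if $\hat W(2k)\ge|\hat W(k)|$. In dimension one this is the optimal form of the theorem of \cite{CG}. For $m>5$ the proviso cannot be dropped. All of this is in Theorem~\ref{thm:super}, and the inequality needed for $m=4$ is proved in Section~\ref{sec:four}.
\end{enumerate}
We do not decide whether the proviso can be dropped for $m\in(3,5]\setminus\{4\}$. The two external inequalities that we use, due to Kulikov and to Lieb, are stated in Appendix~\ref{app}.

\section{Preliminaries and notation}\label{sec:prelim}

We identify $\Omega$ with $\T^d=(\R/2\pi\Z)^d$ by a dilation. From now on, integrals and norms on a torus are taken with respect to its uniform probability measure, and $\hat f(k)=\int f e^{-ik\cdot\theta}$. A \emph{density} is a function $u\ge0$ with $\int u=1$, and $\cD(\T^d)$ denotes the set of continuous densities other than $u\equiv1$. We write $(s)_n=s(s+1)\cdots(s+n-1)$, with $(s)_0=1$, and
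\[
q:=m-2 .
\]

Throughout, $W$ is continuous, satisfies $W(-\theta)=W(\theta)$, and has
\[
w_\sharp:=-\min_{k\neq0}\hat W(k)>0 .
\]
Adding a constant, we may assume that it has mean zero. We set
\[
a(k):=-\frac{\hat W(k)}{w_\sharp}\le1,\qquad K:=\{k\in\Z^d\setminus\{0\}:a(k)=1\},\qquad \beta_\sharp:=\frac{m\rho_\infty^{m-1}}{w_\sharp}.
\]
A mode is attractive if $a(k)>0$ and repulsive if $a(k)<0$. The \emph{dominant set} $K$ is finite, nonempty and symmetric. It is \emph{sum-free} if $k+k'\notin K$ for all $k,k'\in K$, including $k=k'$.

For $u=\rho/\rho_\infty$ we have
\begin{equation}\label{eq:rescale}
\cF^m_\beta(\rho)-\cF^m_\beta(\rho_\infty)=\beta^{-1}m\rho_\infty^{m-1}\big(E(u)-\lambda Q(u)\big),\qquad\lambda=\beta/\beta_\sharp ,
\end{equation}
where
\[
E(u):=\frac{1}{m(m-1)}\int(u^m-1),\qquad Q(u):=-\frac1{2w_\sharp}\int u\,W\star u .
\]
If $u\in L^2$, then $Q(u)=\frac12\sum_{k\ne0}a(k)|\hat u(k)|^2$. Also $E(u)=\int\phi(u-1)$ with the strictly convex function
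\begin{equation}\label{eq:phi}
\phi(v):=\frac{(1+v)^m-1-mv}{m(m-1)}=\frac{v^2}2+\frac{q}{6}v^3+\frac{q(q-1)}{24}v^4+\cdots,\qquad v\ge-1,
\end{equation}
the series being valid for $|v|<1$. In particular $E(u)>0$ unless $u\equiv1$. We put
\[
J:=E-Q .
\]
The following notions are those of \cite{CG}.

\begin{defn}[Transition point]
A number $\beta_c>0$ is the transition point if $\rho_\infty$ is the only minimiser of $\cF^m_\beta$ for $\beta<\beta_c$, is a minimiser for $\beta=\beta_c$, and a different minimiser exists for every $\beta>\beta_c$. The transition is \emph{continuous} if $\rho_\infty$ is the only minimiser at $\beta_c$ and every family of minimisers converges to $\rho_\infty$ in $L^\infty$ as $\beta\downarrow\beta_c$. Otherwise it is \emph{discontinuous}.
\end{defn}

We record two elementary tools. The first removes frequencies outside a lattice.

\begin{lemma}\label{lem:average}
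Let $k_1,\dots,k_\ell\in\Z^d$ be linearly independent and let $u$ be a continuous density on $\T^d$. There is a continuous density $U$ on $\T^\ell$ with $\hat U(n)=\hat u(\sum_in_ik_i)$ for $n\in\Z^\ell$ and $E(U)\le E(u)$.
\end{lemma}

\begin{proof}
The map $\pi(\theta)=(k_i\cdot\theta)_{i\le\ell}$ is a surjective homomorphism from $\T^d$ to $\T^\ell$. The average of the translates of $u$ by $\ker\pi$ has the form $U\circ\pi$. This $U$ has the stated coefficients, and Jensen's inequality gives $E(U)\le E(u)$.
\end{proof}

The second is a form of the classical Hardy--Stein identity.

\begin{lemma}\label{lem:HS}
For a continuous density $u$ on $\T$ and $t>0$, put
\[
u_t(\theta)=\sum_{j\in\Z}\hat u(j)e^{-|j|t}e^{ij\theta}>0,\qquad G_t(z)=\sum_{j\ge1}j\hat u(j)e^{-jt}z^{j-1}.
\]
Then
\[
E(u)=4\int_0^\infty t\Big(\int_\T u_t^{m-2}\,|G_t(e^{i\theta})|^2\Big)\dd t .
\]
\end{lemma}

\begin{proof}
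The function $u_t(\theta)$ is harmonic in $(t,\theta)$, and its gradient has length $2|G_t(e^{i\theta})|$. Hence $e(t)=E(u_t)$ satisfies $e''(t)=\int_\T\Delta_{t,\theta}\,\phi(u_t-1)=4\int_\T u_t^{m-2}|G_t|^2$. Both $e$ and $e'$ decay exponentially, so $e(s)=\int_s^\infty(t-s)e''(t)\dd t$. Let $s\downarrow0$ and use monotone convergence.
\end{proof}

\section{Minimisers of the free energy and discontinuous transitions}\label{sec:disc}

We start by reducing the problem to the sign of $J$. For $W\in C^2$ this reduction is contained in \cite[Section~5]{CG}. We give a short proof that covers continuous potentials.

\begin{lemma}\label{lem:crit}
There is a transition point $\beta_c\le\beta_\sharp$. The transition is continuous if and only if $J>0$ on $\cD(\T^d)$, and then $\beta_c=\beta_\sharp$. If $J$ takes a negative value, then $\beta_c<\beta_\sharp$.
\end{lemma}

\begin{proof}
On densities, $Q$ is bounded and sequentially weakly continuous in $L^m$, so $E-\lambda Q$ has a minimiser. Varying a minimiser $u$ along segments towards other densities gives
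\[
u^{m-1}=\big(c-(m-1)\lambda w_\sharp^{-1}W\star u\big)_+
\]
for a constant $c$. Thus $u$ is continuous and takes the value $1$ somewhere, which bounds $c$. By the Arzel\`a--Ascoli theorem, the minimisers for $\lambda$ in a bounded set are relatively compact in $C(\T^d)$.

Let $\lambda_c=\inf\{E(u)/Q(u):Q(u)>0\}$. Since $\phi(v)\ge c_mv^2$ on $[-1,0]$ and $\|u-1\|_1=2\int(1-u)_+$, we have $|Q(u)|\le C\|u-1\|_1^2\le C'E(u)$. So $\lambda_c>0$. Testing with $1+\eps\cos(k\cdot\theta)$, $k\in K$, gives $\lambda_c\le1$. By \eqref{eq:rescale}, $\beta_c=\lambda_c\beta_\sharp$ is the transition point, and the last assertion follows.

If $J>0$ on $\cD(\T^d)$, then $1$ is the only minimiser of $J$, and $\lambda_c=1$. Every uniform limit of minimisers as $\lambda\downarrow1$ minimises $J$, so compactness shows that the transition is continuous. Conversely, suppose that the transition is continuous. The minimisers $u_\lambda$ then tend uniformly to $1$ as $\lambda\downarrow\lambda_c$, and
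\[
\tfrac12(1+o(1))\|u_\lambda-1\|_2^2=E(u_\lambda)<\lambda Q(u_\lambda)\le\tfrac\lambda2\|u_\lambda-1\|_2^2 .
\]
Hence $\lambda_c=1$, and uniqueness at $\beta_c$ says that $J>0$ on $\cD(\T^d)$.
\end{proof}

We now list the obstructions that can be seen near the flat state. Part (a) is due to Carrillo and Gvalani \cite{CG}.

\begin{proposition}[Necessary conditions]\label{prop:nec}
Suppose that the transition is continuous and let $k\in K$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m\notin[2,3]$ and $K$ is sum-free;
\item $a(2k)\le\dfrac1{3-m}$;
\item if equality holds in \textup{(b)}, then $a(3k)\le\dfrac{5-m}{4m^2-21m+29}$.
\end{enumerate}
If $m\neq2$ and one of these conditions fails, then $\beta_c<\beta_\sharp$.
\end{proposition}

\begin{proof}
Let $f=\sum_{k'\in K}e^{ik'\cdot\theta}$. If $m=2$, then $J(1+\eps f)=0$ for small $\eps$, and the transition is discontinuous. By Lemma~\ref{lem:crit}, it remains to derive (a)--(c) from $q\ne0$ and $J\ge0$.

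We have $J(1+\eps f)=\frac q6\eps^3\int f^3+O(\eps^4)$ for $\eps$ of either sign. So $\int f^3=0$, which means that $K$ is sum-free. Next write $a_j=a(jk)$ and take
\[
u=1+v,\qquad v=2\eps\cos(k\cdot\theta)+2b\eps^2\cos(2k\cdot\theta)+2c\eps^3\cos(3k\cdot\theta).
\]
Up to $O(\eps^7)$,
\[
\int v^3=6b\eps^4+12bc\,\eps^6,\quad\int v^4=6\eps^4+(24b^2+8c)\eps^6,\quad\int v^5=40b\eps^6,\quad\int v^6=20\eps^6 .
\]
Therefore $J(u)=J_4\eps^4+J_6\eps^6+O(\eps^7)$, where
\begin{align*}
J_4&=(1-a_2)b^2+qb+\tfrac14q(q-1),\\
J_6&=(1-a_3)c^2+\big(2qb+\tfrac13q(q-1)\big)c+q(q-1)\big(b^2+\tfrac13(q-2)b+\tfrac1{36}(q-2)(q-3)\big).
\end{align*}
Since $J_4\ge0$ for all $b$, we have $q^2\le q(q-1)(1-a_2)$. This forces $q(q-1)>0$ and $a_2\le1/(1-q)$, proving (a) and (b). If $a_2=1/(1-q)$ and $b=(1-q)/2$, then
\begin{equation}\label{eq:sixth}
J_4=0,\qquad J_6=(1-a_3)c^2-\tfrac23q(q-1)c+\tfrac1{36}q(q-1)(4q^2-5q+3).
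\end{equation}
Now $J_6\ge0$ for all $c$ gives $a_3\le(3-q)/(4q^2-5q+3)$, which is (c).
\end{proof}

\begin{remark}\label{rem:attr}
If $\hat W(2k)\le0$ for some $k\in K$, the transition is discontinuous for every $m\ge2$. For the cosine potential this agrees with the subcritical bifurcation found in \cite{PP} for all $m>2$. The formula for $\beta''(0)$ in \cite[Section~4]{CG}, which predicts a supercritical branch for $m>3$, corresponds to $b=0$ and omits the contribution of the second harmonic.
\end{remark}

\section{Continuous transitions for general dominant sets}\label{sec:general}

In this section we prove the converse of Proposition~\ref{prop:nec}(a). We bound $\phi$ from below by approximate tangent lines whose slope is a polynomial in the point of contact. Only finitely many frequencies then interact with the dominant ones. Put
\[
T(s):=\frac{s^2}2+\frac q6s^3,\qquad\chi(t):=\frac{t^2}{1+|t|}.
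\]

\begin{lemma}\label{lem:tangent}
Let $m\in(1,2)\cup(3,\infty)$ and $B\ge2$. There are a polynomial $R$ and a constant $c>0$ such that, for all $|s|\le B$ and $v\ge-1$,
\[
\phi(v)\ge T(s)+(v-s)\big(s+s^2R(s)\big)+c\big(s^4+\chi(v-s)\big).
\]
\end{lemma}

\begin{proof}
Since $\phi^{(4)}(s)=q(q-1)(1+s)^{m-4}>0$, Taylor's theorem gives $\phi(s)>T(s)$ for $s>-1$, $s\ne0$. Moreover $\phi(-1)-T(-1)=q(q-1)/(6m)>0$. Extend $\phi$ to a convex $C^1$ function on $\R$ by
\[
\phi(s)=\phi(-1)+\phi'(-1)(s+1)+\Lambda(s+1)^2,\qquad s<-1 .
\]
For large $\Lambda$ we have $\phi>T$ on $[-B,-1]$ as well. By \eqref{eq:phi}, it follows that $\phi(s)-T(s)\ge c_1s^4$ on $[-B,B]$ for some $c_1>0$.

For $|s|\le B$ and $v\ge-1$ consider
\[
H(v,s):=\big[\phi(v)-\phi(s)-\phi'(s)(v-s)\big]+\big[\phi(s)-T(s)\big].
\]
This function is continuous, and positive except at $(0,0)$. Near that point it is at least $\frac14(v-s)^2+c_1s^4$. As $v\to\infty$, $H/v\to\infty$ uniformly in $s$. By compactness, $H\ge2c(s^4+\chi(v-s))$ for some $c>0$.

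Finally, $\phi'(s)=s+s^2R_0(s)$ with $R_0$ continuous. Choose a polynomial $R$ with $|R-R_0|\le c/(2B^2)$ on $[-B,B]$. Considering $|t|\le1$ and $|t|\ge1$ separately, we see that $s^2|t|\le2B^2(s^4+\chi(t))$. So replacing $R_0$ by $R$ costs at most $c(s^4+\chi(v-s))$.
\end{proof}

Let $K_N$ be the set of all sums of at most $N$ elements of $K$, with repetitions allowed, which do not lie in $K\cup\{0\}$.

\begin{theorem}[Continuous transitions]\label{thm:general}
Let $d\ge1$, $m\in(1,2)\cup(3,\infty)$, and let $K$ be sum-free. There are $N,A,\delta>0$, depending only on $m$ and on the cardinality of $K$, such that the transition is continuous whenever
\[
a(k)\le-A\quad\text{for }k\in K_N,\qquad\sum_{k\notin K\cup\{0\}}a(k)_+\le\delta .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tangent} with $B=\operatorname{card}K$, and set
\[
M=1+\max_{[-B,B]}|R|,\qquad N=2+\max(\deg R,0),\qquad A=\frac{M^2}c,\qquad\delta=\frac c{B+3}.
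\]
Write $u\in\cD(\T^d)$ as $u=1+f+h$, where $f=\sum_{k\in K}\hat u(k)e^{ik\cdot\theta}$. Then $|f|\le B$ because $|\hat u(k)|\le1$. Also $\int fh=0$, and $\int f^3=0$ because $K$ is sum-free. Use the lemma with $s=f$ and $v=f+h$, and integrate. With $g=f^2R(f)$ we get
\[
J(u)\ge c\int f^4+c\int\chi(h)+\int gh-\frac12\sum_{k\notin K\cup\{0\}}a(k)|\hat h(k)|^2 .
\]
Only frequencies in $K_N$ contribute to $\int gh$. Hence
\[
\int gh+\frac A2\sum_{k\in K_N}|\hat h(k)|^2\ge-\frac1{2A}\int g^2\ge-\frac c2\int f^4 .
\]
The other frequencies contribute at least $-\frac\delta2\|h\|_1^2$. Since $\|h\|_1\le B+2$, the Cauchy--Schwarz inequality gives $c\int\chi(h)\ge c\|h\|_1^2/(1+\|h\|_1)\ge\delta\|h\|_1^2$. Altogether
\[
J(u)\ge\frac c2\int f^4+\frac\delta2\|h\|_1^2>0,
\]
and Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{corollary}\label{cor:general}
Let $m>1$ and let $K\subset\Z^d\setminus\{0\}$ be finite, nonempty and symmetric. There is a potential with dominant set $K$ and a continuous transition if and only if $m\notin[2,3]$ and $K$ is sum-free. In that case, every potential with dominant set $K$ and summable Fourier coefficients acquires a continuous transition after the addition of a suitable positive definite trigonometric polynomial with no frequencies in $K$.
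\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}(a). If the $a(k)$ are summable, both conditions of Theorem~\ref{thm:general} can be met by lowering finitely many of them outside $K$. This changes neither $K$ nor $w_\sharp$. One may start from $W=-\sum_{k\in K}e^{ik\cdot\theta}$.
\end{proof}

\section{The sharp threshold for $1<m<2$}\label{sec:sub}

We turn to the converse of Proposition~\ref{prop:nec}(b). For $1<m<2$ define
\[
\gamma_j:=\frac{(j-1)!}{(3-m)_{j-1}}\quad(j\ge1),\qquad\eta_j:=\frac{\big(\frac{m-1}2\big)_j}{\big(\frac{3-m}2\big)_j}\quad(j\ge0).
\]
If $n\in\Z^\ell\setminus\{0\}$ has last nonzero entry $n_j$, put
\[
\Gamma(n):=\gamma_{|n_j|}\prod_{i<j}\eta_{|n_i|}.
\]
With $\mathbf e_j$ the coordinate vectors and $i\ne j$, the first values are
\begin{equation}\label{eq:weights}
\Gamma(\mathbf e_j)=1,\qquad\Gamma(2\mathbf e_j)=\frac1{3-m},\qquad\Gamma(\mathbf e_i\pm\mathbf e_j)=\frac{m-1}{3-m}.
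\end{equation}

\begin{theorem}[Lebedev--Milin inequality for power entropies]\label{thm:LM}
Let $1<m<2$. Every $u\in\cD(\T)$ satisfies
\begin{equation}\label{eq:LM1}
\frac1{m(m-1)}\int(u^m-1)>\sum_{j\ge1}\frac{(j-1)!}{(3-m)_{j-1}}\,|\hat u(j)|^2 .
\end{equation}
More generally, every $u\in\cD(\T^\ell)$ satisfies
\begin{equation}\label{eq:LMd}
E(u)>\frac12\sum_{n\ne0}\Gamma(n)|\hat u(n)|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $\alpha=3-m\in(1,2)$ and $p=2/\alpha\in(1,2)$. If $\mu$ is a density and $\psi$ vanishes wherever $\mu$ does, then H\"older's inequality, applied to $|\psi|^p=(\mu^{m-2}|\psi|^2)^{1/\alpha}\mu^{1-1/\alpha}$, gives
\begin{equation}\label{eq:holder}
\int_{\{\mu>0\}}\mu^{m-2}|\psi|^2\ge\|\psi\|_p^2 .
\end{equation}
Equality requires $|\psi|^2$ to be a constant multiple of $\mu^\alpha$.

\emph{The circle.} In the notation of Lemma~\ref{lem:HS}, \eqref{eq:holder} and Theorem~\ref{thm:kulikov} yield
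\[
\int u_t^{m-2}|G_t|^2\ge\|G_t\|_p^2\ge\sum_{j\ge1}\gamma_j\,j^2e^{-2jt}|\hat u(j)|^2 .
\]
Since $4j^2\int_0^\infty te^{-2jt}\dd t=1$, Lemma~\ref{lem:HS} gives \eqref{eq:LM1} with $\ge$.

Suppose that equality holds. By continuity in $t$, there is then equality in \eqref{eq:holder} for every $t>0$. Let $F(z)=\sum_{j\ge1}\hat u(j)z^j$ and $U=1+2\operatorname{Re}F$. We have just seen that $|F'|^2U^{-\alpha}$ is a radial function in the disc. As $F$ is not constant, $F'\neq0$ in a punctured disc about $0$. There,
\[
\Delta\log\big(|F'|^2U^{-\alpha}\big)=4\alpha|F'|^2U^{-2}
\]
is radial too. Taking the quotient, $U^{2-\alpha}$ is radial. Since $\alpha\ne2$, the harmonic function $U$ is radial near $0$ and hence constant. This contradicts $u\not\equiv1$.

\emph{Higher dimensions.} We use induction on $\ell$. Write $\theta=(\theta',\theta_\ell)$, let $\psi_j(\theta')$ be the $j$-th Fourier coefficient of $u(\theta',\cdot)$, and let $\mu=\psi_0$. This is a continuous density on $\T^{\ell-1}$, and $|\psi_j|\le\mu$. Applying \eqref{eq:LM1} on each fibre, then \eqref{eq:holder}, and then Theorem~\ref{thm:HLS}, we obtain
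\begin{align*}
E(u)-E(\mu)&=\int_{\{\mu>0\}}\mu^m\,E\Big(\frac{u(\theta',\cdot)}{\mu(\theta')}\Big)\ge\sum_{j\ge1}\gamma_j\int_{\{\mu>0\}}\mu^{m-2}|\psi_j|^2\\
&\ge\sum_{j\ge1}\gamma_j\|\psi_j\|_p^2\ge\frac12\sum_{n_\ell\ne0}\Gamma(n)|\hat u(n)|^2 .
\end{align*}
The first inequality is strict if $u$ depends on $\theta_\ell$. Otherwise $\mu\not\equiv1$, and the inequality for $\mu$ is strict. Adding the two proves \eqref{eq:LMd}.
\end{proof}

\begin{remark}
As $m\to1$ we have $\gamma_j\to1/j$, and \eqref{eq:LM1} becomes the dual Lebedev--Milin inequality used in \cite{MR}. As $m\to2$ it becomes Parseval's identity. None of the weights in \eqref{eq:weights} can be increased. Indeed, the two sides of \eqref{eq:LMd} agree up to $O(\eps^5)$ for $u=1+2\eps\cos\theta_j+(3-m)\eps^2\cos2\theta_j$, and also for
\[
u=1+2\eps(\cos\theta_i+\cos\theta_j)+(3-m)\eps^2(\cos2\theta_i+\cos2\theta_j+2\cos\theta_i\cos\theta_j).
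\]
We do not claim that the other weights are optimal.
\end{remark}

\begin{theorem}[Sharp threshold for $m<2$]\label{thm:sub}
Let $1<m<2$ and $K=\{\pm k_1,\dots,\pm k_\ell\}$, with $k_1,\dots,k_\ell$ linearly independent. Assume that $a\le0$ outside the lattice generated by $K$, and that
\[
a\Big(\sum_in_ik_i\Big)\le\Gamma(n)\qquad\text{for all }n\in\Z^\ell\setminus\{0,\pm2\mathbf e_1,\dots,\pm2\mathbf e_\ell\}.
\]
Then the transition is continuous if and only if $a(2k_j)\le1/(3-m)$ for $j=1,\dots,\ell$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}(b). For sufficiency, let $u\in\cD(\T^d)$ and take $U$ from Lemma~\ref{lem:average}. Then $Q(u)\le\frac12\sum_{n\ne0}\Gamma(n)|\hat U(n)|^2$. If $U\equiv1$, this gives $Q(u)\le0<E(u)$. Otherwise \eqref{eq:LMd} gives $Q(u)<E(U)\le E(u)$. Now apply Lemma~\ref{lem:crit}.
\end{proof}

For a large class of attractive potentials this decides the order for every exponent.

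\begin{corollary}\label{cor:models}
Let $d=1$, $m>1$ and $K=\{\pm k\}$, and let $W$ have period $2\pi/k$. Suppose that $a_j:=a(jk)>0$ and that the sequence $(1/a_j)_{j\ge1}$ is convex. Then the transition is continuous if and only if
\[
3-\frac1{a_2}\le m<2 .
\]
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{prop:nec}, as $a_2>0$. Conversely, put $s=2-m\in(0,1)$ and assume $1/a_2\ge1+s$. By induction $\prod_{i=1}^n(1+s/i)\le1+ns$. Together with convexity, this gives
\[
\frac1{\gamma_j}=\prod_{i=1}^{j-1}\Big(1+\frac si\Big)\le1+(j-1)\Big(\frac1{a_2}-1\Big)\le\frac1{a_j},
\]
and Theorem~\ref{thm:sub} applies.
\end{proof}

\begin{remark}
Corollary~\ref{cor:models} applies to the following potentials on $\R/2\pi\Z$, where $\sigma>0$ is a parameter and $m>1$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\hline
Model&Potential&$a_j$&Continuous if and only if\\
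\hline
Keller--Segel&$-(\sigma-\partial_\theta^2)^{-1}\delta_0$&$(1+\sigma)/(j^2+\sigma)$&$2-3/(1+\sigma)\le m<2$\\
Heat kernel&$-e^{\sigma\partial_\theta^2}\delta_0$&$e^{-\sigma(j^2-1)}$&$3-e^{3\sigma}\le m<2$\\
Transformer&$-e^{\sigma\cos\theta}$&$I_j(\sigma)/I_1(\sigma)$&$3-I_1(\sigma)/I_2(\sigma)\le m<2$\\
Doi--Onsager&$|\sin\theta|$&$3/(4j^2-1)$&$m<2$\\
\hline
\end{tabular}
\end{center}
In the third row, $1/a_j$ is log-convex by the Tur\'an inequality $I_j^2\ge I_{j-1}I_{j+1}$ for the modified Bessel functions. In the last row $k=2$. Setting $m=1$ in the last two rows gives the conditions obtained in \cite{MR}.
\end{remark}

\section{The sharp threshold for $m>3$}\label{sec:super}

For $m>3$ the threshold $1/(3-m)$ is negative, so the second harmonic has to be repulsive. In this section
\[
\kappa:=\frac1{m-3}=\frac1{q-1}>0 .
\]
We begin with densities that have only two harmonics.

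\begin{lemma}\label{lem:two}
Let $m>3$. If $u=1+2x\cos\theta+2y\cos2\theta\ge0$ and $x>0$, then $E(u)>x^2-\kappa y^2$.
\end{lemma}

\begin{proof}
The function $u_t$ of Lemma~\ref{lem:HS} has the same form, with coefficients $xe^{-t}$ and $ye^{-2t}$. It therefore suffices to prove $\int u^q|x+2ye^{i\theta}|^2>x^2-4\kappa y^2$ for positive $u$ of this form. With $r=-2y/x$, the claim is
\begin{equation}\label{eq:two}
\int u^q|1-re^{i\theta}|^2>1-\kappa r^2 .
\end{equation}
If $y\ge0$, then $r\le0$. Since $u^q>1+q(u-1)$ almost everywhere, the left side exceeds $1+r^2-2qrx\ge1$.

Let $y<0$, so that $r>0$. The integral $\int u\log|1-re^{i\theta}|^2$ equals $-2rx-r^2y$ if $r\le1$, and $2\log r-2x/r-y/r^2$ if $r>1$. In both cases it is at least $-2rx$. Next, Jensen's inequality for the probability measure with density $u$ and the bound $\int e^{2x\cos\theta}=\sum_nx^{2n}/(n!)^2\le e^{x^2}$ give
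\[
\int u\log u\ge\int2xu\cos\theta-\log\int e^{2x\cos\theta}\ge x^2 .
\]
Using Jensen's inequality once more,
\[
\int u^q|1-re^{i\theta}|^2\ge\exp\int u\log\big(u^{q-1}|1-re^{i\theta}|^2\big)\ge e^{x^2/\kappa-2rx}\ge e^{-\kappa r^2},
\]
which proves \eqref{eq:two}.
\end{proof}

We now allow arbitrary higher harmonics, penalising only finitely many of them.

\begin{proposition}\label{prop:super}
For every $m>3$ there is an integer $N\ge3$ such that all $u\in\cD(\T)$ satisfy
\begin{equation}\label{eq:super}
E(u)>|\hat u(1)|^2-\kappa|\hat u(2)|^2-N\sum_{j=3}^N|\hat u(j)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The inequality is trivial if $\hat u(1)=0$. Otherwise we translate $u$ so that $x=\hat u(1)>0$. Replacing $u$ by its even part does not increase the left side or decrease the right side. So we may assume that $u$ is even, and we write $y=\hat u(2)$.

\emph{Step 1: small $x$.} Let $b=(1-q)/2$ and $v=2x\cos\theta+2bx^2\cos2\theta$. Let $w$ be the Taylor polynomial of order three, in the variable $x$, of $\phi'(v)$. It is an even trigonometric polynomial of degree three, with
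\[
\hat w(2)=\big(b+\tfrac q2\big)x^2=\tfrac12x^2,\qquad\hat w(3)=\big(qb+\tfrac16q(q-1)\big)x^3=-\tfrac13q(q-1)x^3 .
\]
For small $x$ we have $w=\phi'(\tilde v)$ with $\tilde v=v+O(x^4)$ uniformly. By convexity,
\[
\phi(u-1)\ge\phi(\tilde v)+w(u-1-\tilde v)=\phi(v)+w(u-1-v)+O(x^8).
\]
Here and below the implied constants depend only on $m$. Integrating,
\[
E(u)\ge E(1+v)+x^2(y-bx^2)-\tfrac23q(q-1)x^3\hat u(3)+O(x^8).
\]
By \eqref{eq:sixth} with $c=0$,
\[
E(1+v)=x^2-\kappa b^2x^4+\tfrac1{36}q(q-1)(4q^2-5q+3)x^6+O(x^7).
\]
Using $2\kappa b=-1$ and completing the squares in $y$ and $\hat u(3)$, we find
\[
E(u)-x^2+\kappa y^2+2\hat u(3)^2\ge\kappa(y-bx^2)^2+\tfrac1{36}q(q-1)(2q^2-3q+3)x^6+O(x^7).
\]
The coefficient of $x^6$ is positive. Hence there is $x_0=x_0(m)>0$ such that \eqref{eq:super} holds for all $N\ge3$ when $0<x\le x_0$.

\emph{Step 2: compactness.} Suppose that for each $N\ge3$ some even $u_N$ with $\hat u_N(1)>0$ violates \eqref{eq:super}. Then
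\[
\hat u_N(1)\ge x_0,\qquad E(u_N)\le1,\qquad\sum_{j=3}^N\hat u_N(j)^2\le\frac1N .
\]
A subsequence converges weakly in $L^m$ to a density $u=1+2x\cos\theta+2y\cos2\theta$ with $x\ge x_0$. Lower semicontinuity gives $E(u)\le x^2-\kappa y^2$, contradicting Lemma~\ref{lem:two}.
\end{proof}

This argument does not give a value of $N$. For $m=4$ the last term of \eqref{eq:super} can be omitted altogether. We postpone the proof to Section~\ref{sec:four}.

\begin{proposition}\label{prop:four}
Every $u\in\cD(\T)$ satisfies
\[
\int u^4>1+12\big(|\hat u(1)|^2-|\hat u(2)|^2\big).
\]
\end{proposition}

\begin{theorem}[Sharp threshold for $m>3$]\label{thm:super}
Let $d\ge1$, $m>3$ and $K=\{\pm k\}$, and assume that $\hat W\ge0$ outside $K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $N=N(m)$ be as in Proposition~\ref{prop:super}, and suppose that $a(jk)\le-N$ for $3\le j\le N$. Then the transition is continuous if and only if
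\begin{equation}\label{eq:threshold}
\hat W(2k)\ge\frac{|\hat W(k)|}{m-3}.
\end{equation}
\item If $m=4$, then with no further hypothesis the transition is continuous if and only if $\hat W(2k)\ge|\hat W(k)|$.
\item If $m>5$, the potential $W=-\cos(k\cdot\theta)+\frac1{m-3}\cos(2k\cdot\theta)$ satisfies \eqref{eq:threshold} but has a discontinuous transition. Thus $\hat W(k)$ and $\hat W(2k)$ do not determine the order of the transition.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{eq:threshold} says that $a(2k)\le-\kappa$, and it is necessary by Proposition~\ref{prop:nec}(b). Assume that it holds, let $u\in\cD(\T^d)$, and take $U$ from Lemma~\ref{lem:average} with $\ell=1$ and $k_1=k$. If $U\equiv1$, then $Q(u)\le0<E(u)$. Otherwise $Q(u)<E(U)\le E(u)$, by Proposition~\ref{prop:super} in case (a) and by Proposition~\ref{prop:four} in case (b). Lemma~\ref{lem:crit} now gives (a) and (b).

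The potential in (c) has $a(2k)=1/(3-m)$ and $a(3k)=0$, while the bound in Proposition~\ref{prop:nec}(c) is negative for $m>5$. So its transition is discontinuous. By (a), adding higher harmonics can make it continuous.
\end{proof}

\section{Proof of the inequality for $m=4$}\label{sec:four}

We prove Proposition~\ref{prop:four} by duality, with explicit test functions. We first set up the dual problem, then bound the tail of a power series, and finally choose the test functions.

\subsection{The dual problem}
We may assume that $x=\hat u(1)>0$. Put $y=\operatorname{Re}\hat u(2)$. Let
\[
P=P_0+2P_1\cos\theta+2P_2\cos2\theta\ge0,\qquad P_1=3x .
\]
Young's inequality $u^4\ge4uP-3P^{4/3}$ and the bound $12y^2+8P_2y\ge-\frac43P_2^2$ give
\[
\int u^4-1-12x^2+12y^2\ge D(P):=4P_0-1+\frac43(P_1^2-P_2^2)-3\int P^{4/3}.
\]
It is therefore enough to find, for every value $P_1>0$, a nonnegative $P$ with $D(P)>0$.

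We take $P=c^3|p(e^{i\theta})|^2$, where $c>0$ and $p(z)=1+p_1z+p_2z^2$ has real coefficients and no zeros in the open unit disc. Write $h=p^{4/3}=\sum_{n\ge0}h_nz^n$. By Parseval's identity, $P_1=c^3p_1(1+p_2)$ and
\begin{equation}\label{eq:D}
D(P)=4c^3(1+p_1^2+p_2^2)-1+\frac43c^6\big(p_1^2(1+p_2)^2-p_2^2\big)-3c^4\sum_{n\ge0}h_n^2 .
\end{equation}
The equation $ph'=\frac43p'h$ gives
\begin{equation}\label{eq:rec}
(n+1)h_{n+1}=\big(\tfrac43-n\big)p_1h_n+\big(\tfrac{11}3-n\big)p_2h_{n-1},\qquad h_0=1,\quad h_{-1}=0 .
\end{equation}
In particular
\begin{equation}\label{eq:h}
h_1=\tfrac43p_1,\qquad h_2=\tfrac29p_1^2+\tfrac43p_2,\qquad h_3=\tfrac49p_1p_2-\tfrac4{81}p_1^3 .
\end{equation}

\subsection{A tail estimate}

\begin{lemma}\label{lem:tail}
Let $p(z)=(1+z)(1+rz)$ with $\frac14\le r\le\frac12$. Then
\[
\tau(r):=\sum_{n\ge4}h_n^2\le\frac1{144^2}+\frac{2}{9\cdot54^2(1-r)^2}.
\]
In particular $\tau(r)<3.6\cdot10^{-4}$, and $\tau(r_0)<2\cdot10^{-4}$ for $r_0=2-\sqrt3$.
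\end{lemma}

\begin{proof}
Put $g_n=h_n+rh_{n-1}$. From \eqref{eq:rec},
\begin{align*}
243\,h_4&=5-16r+12r^2-16r^3+5r^4,\\
729\,h_5&=-8+20r-8r^2-8r^3+20r^4-8r^5,\\
729\,g_5&=-8+35r-56r^2+28r^3-28r^4+7r^5 .
\end{align*}
On $[\frac14,\frac12]$ the first polynomial is decreasing, the second is increasing, and the third is concave and negative. So their absolute values are largest at an endpoint, and are at most $27/16$, $3.56$ and $2.54$, respectively. With $M_n=\max\{|g_n|,(1-r)|h_n|\}$, this gives $|h_4|\le1/144$ and $M_5\le1/270$.

The recurrence \eqref{eq:rec} can be written as
\[
(n+1)g_{n+1}=\big(\tfrac{11}3-n\big)g_n-\tfrac73(1-r)h_n,\qquad h_{n+1}=g_{n+1}-rh_n .
\]
For $n\ge5$ it follows that
\[
|g_{n+1}|\le\Big(1-\frac7{3(n+1)}\Big)M_n,\qquad(1-r)|h_{n+1}|\le\Big(1-\frac{7(1-r)}{3(n+1)}\Big)M_n .
\]
Since $\frac73(1-r)>1$, we get $M_{n+1}\le\frac n{n+1}M_n$. Thus $(1-r)|h_n|\le1/(54n)$ for $n\ge5$. The lemma follows from $\sum_{n\ge5}n^{-2}<2/9$.
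\end{proof}

\subsection{Proof of Proposition~\ref{prop:four}}
We use three families of test functions. Along each of them $P_1$ varies continuously, and together they cover $(0,\infty)$.

\smallskip
\noindent\textbf{Case 1:} $0<P_1\le0.98$. Let $0<\eps\le\eps_0:=1-1/\sqrt3$, put $s=\eps^2<0.18$, and take
\[
p(z)=1+3\eps z+\tfrac32\eps^2z^2,\qquad c=\frac1{1+s}.
\]
Then $P_1=3\eps(1+\frac32s)/(1+s)^3$ tends to $0$ with $\eps$ and exceeds $0.98$ at $\eps_0$. For $\eps=\eps_0$ we have $p=(1+z)(1+r_0z)$, and the other $p$ are obtained by replacing $z$ with $\eps z/\eps_0$. Since $\eps_0^8>10^{-3}$, Lemma~\ref{lem:tail} gives
\[
\sum_{n\ge4}h_n^2\le(\eps/\eps_0)^8\,\tau(r_0)\le s^4/5 .
\]
By \eqref{eq:h}, $\sum_{n\le3}h_n^2=1+16s+16s^2+\frac49s^3$. Substituting in \eqref{eq:D}, the terms of degree at most two cancel, and
\begin{align*}
(1+s)^6D(P)&=\tfrac23s^3-\tfrac83s^4+\tfrac53s^5-s^6-3(1+s)^2\sum_{n\ge4}h_n^2\\
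&\ge s^3\big(\tfrac23-\tfrac83s-\tfrac35s(1+s)^2\big)\ge s^3\big(\tfrac23-0.48-0.16\big)>0 .
\end{align*}

\smallskip
\noindent\textbf{Case 2:} $0.98\le P_1\le\frac94c_0^3$, where $c_0=0.845$. Take $c=c_0$ and $p=(1+z)(1+rz)$ with $\frac14\le r\le\frac12$. Then $P_1=c_0^3(1+r)^2$ runs from a value below $0.95$ to $\frac94c_0^3$. By \eqref{eq:D} and \eqref{eq:h}, $D(P)=D_0(r)-3c_0^4\tau(r)$, where
\begin{align*}
D_0(r)={}&8c_0^3(1+r+r^2)-1+\tfrac43c_0^6(1+4r+5r^2+4r^3+r^4)\\
&-\frac{c_0^4}{2187}\big(18565+28320r+33432r^2+6368r^3+708r^4-192r^5+16r^6\big).
\end{align*}
Expand this polynomial in $t=r-\frac14\in[0,\frac14]$ and round each of its rational coefficients down. This gives
\[
D_0\ge0.00061+t\,(0.0029-0.071t+0.8t^2)+t^4(0.37+0.039t-0.004t^2).
\]
The first bracket is positive because its discriminant is negative, and the second is positive on $[0,\frac14]$. Since $3c_0^4<1.53$, Lemma~\ref{lem:tail} yields
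\[
D(P)\ge6.1\cdot10^{-4}-1.53\cdot3.6\cdot10^{-4}>0 .
\]

\smallskip
\noindent\textbf{Case 3:} $P_1\ge\frac94c_0^3$. Take $p=(1+z)(1+z/2)$ and $c\ge c_0$, so that $P_1=\frac94c^3$. Here $S:=\sum_nh_n^2=\frac{115}{18}+\tau(\frac12)<6.39$, and
\[
D(P)=14c^3-1+\tfrac{77}{12}c^6-3Sc^4,\qquad\frac{\mathrm d}{\mathrm dc}D(P)=c^2\big(42+\tfrac{77}2c^3-12Sc\big).
\]
By the inequality of arithmetic and geometric means, $21+21+\frac{77}2c^3\ge77c>12Sc$. So $D(P)$ increases with $c$. It is positive at $c=c_0$ by Case~2, and the proof is complete.\qed

\appendix
\section{Some useful results}\label{app}

The first result is the contractive Hardy--Littlewood inequality of Kulikov \cite[Section~5]{K}.

\begin{theorem}\label{thm:kulikov}
Let $0<p<2$ and let $G(z)=\sum_{n\ge0}g_nz^n$ belong to the Hardy space $H^p$ of the unit disc. Then
\[
\sum_{n\ge0}\frac{n!}{(2/p)_n}|g_n|^2\le\|G\|_{L^p(\T)}^2 .
\]
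\end{theorem}

For $\ell=1$, the second is Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L} on the circle, written in Fourier coefficients as in Beckner \cite{B}.

\begin{theorem}\label{thm:HLS}
Let $1<p<2$. Every complex-valued $\psi\in L^p(\T^\ell)$ satisfies
\[
\sum_{n\in\Z^\ell}\ \prod_{i=1}^\ell\frac{(1-1/p)_{|n_i|}}{(1/p)_{|n_i|}}\,|\hat\psi(n)|^2\le\|\psi\|_p^2 .
\]
\end{theorem}

The case $\ell>1$ follows by the usual tensorisation. The case $\ell=1$ says that a Fourier multiplier is a contraction from $L^p(\T)$ to $L^2(\T)$. If $T_1$ and $T_2$ are contractions from $L^p$ to $L^2$ acting in variables $\theta_1$ and $\theta_2$, then Minkowski's inequality gives
\[
\|T_1T_2\psi\|_2\le\big\|\,\|T_2\psi\|_{L^p_{\theta_1}}\big\|_{L^2_{\theta_2}}\le\big\|\,\|T_2\psi\|_{L^2_{\theta_2}}\big\|_{L^p_{\theta_1}}\le\|\psi\|_p .
\]

\end{document}
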